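\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\Aff{\mathbb{A}}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}

\title[Laurent mirrors of toric complete intersections]{Laurent polynomial mirrors for Fano complete intersections in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

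\begin{abstract}
Givental attached a Landau--Ginzburg model to a Fano complete intersection in a toric variety, starting from a nef partition with ample residual part. We prove that every such model is an open subset of a complex torus, and that its superpotential extends to a Laurent polynomial. If the ambient variety is smooth, this polynomial computes the quantum period, corresponds to a Gorenstein toric degeneration, and has a Calabi--Yau compactification with quotient singularities in codimension at least four. For towers of projective bundles the nef partition always exists and the compactification can be chosen smooth.
\end{abstract}

\maketitle

\section{Introduction}

A smooth Fano variety $X$ is expected to have a mirror partner given by a Laurent polynomial in $\dim X$ variables. The constant terms of its powers should be the coefficients of the regularized quantum period of $X$. Its Newton polytope should describe a toric degeneration of $X$, and its level sets should fit into a proper family with Calabi--Yau total space. Przyjalkowski~\cite{Prz13} calls a polynomial with these properties a \emph{toric Landau--Ginzburg model}.

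The basic source of mirrors is the construction of Givental~\cite{Gi98}. Its input is a toric variety $Y$ and a splitting $D_0+D_1+\ldots+D_l$ of the toric boundary, where $D_1,\ldots,D_l$ are nef and $D_0$ is ample. The Fano variety is an intersection of members of $|D_1|,\ldots,|D_l|$. The output is a function on a subvariety of codimension $l$ in a torus. Thus one faces the problem of eliminating $l$ variables without creating denominators.

For complete intersections in projective spaces this is done in~\cite{Prz13}; the toric degenerations are constructed in~\cite{ILP13}, and the compactifications are studied in~\cite{Prz18}. Two general sufficient conditions are known for other toric varieties. Coates, Kasprzyk, and Prince~\cite{CKP15} (see also~\cite{CKP19}) eliminate the variables provided that the components of $D_0$ contain a suitable basis of the Picard group, and apply this to fourfolds. Doran and Harder~\cite{DH16} obtain a Laurent polynomial and a binomial degeneration provided that there is a so-called amenable collection of vectors. In both cases the additional datum is a hypothesis, which has to be verified for the variety at hand.

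We solve the problem for all Givental models, in every dimension and codimension, and allow $Y$ to be singular. The point is that the additional datum always exists. Ampleness of $D_0$ forces all components of $D_1+\ldots+D_l$ to pass through one torus-fixed point; this is an elementary toric instance of the Koll\'ar--Shokurov connectedness principle. The local equations of the $D_i$ at this point define an action of $(\CC^*)^l$ on the mirror torus. We then eliminate the variables by passing to the quotient, using the technique of Przyjalkowski and Shramov~\cite[\S3]{PSh15}. For smooth $Y$ the same ampleness argument shows that the model is nondegenerate at infinity, although its coefficients are not general. This makes it possible to compactify the Laurent polynomial inside the toric variety of Borisov's dual nef partition~\cite{Bor93}.

Two limitations should be stated. First, the splitting of the boundary is a part of Givental's input, and we do not prove that it exists for arbitrary nef line bundles on $Y$. Second, in general our compactification is only shown to be an orbifold. We remove both restrictions when $Y$ is a tower of projective bundles, for instance a product of projective spaces or a smooth projective toric variety of Picard number two.

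\medskip

Section~\ref{section:preliminaries} recalls the definitions and ends with the statements of the results. The main one, Theorem~\ref{theorem:main}, is proved in Section~\ref{section:main}, where the Laurent polynomial is written down. Sections~\ref{section:periods}, \ref{section:degeneration}, and~\ref{section:compactification} deal with its period, its toric degeneration, and its compactification. Section~\ref{section:towers} treats towers of projective bundles and contains examples.

\medskip

{\bf Notation and conventions.} The ground field is $\CC$. We write $N$ and $M$ for dual lattices of rank $n$, and $x^u$ for the monomial in $\CC[N]$ with exponent $u$. The constant term of a Laurent polynomial $f$ is $[f]$. Toric varieties are normal. Standard facts about them are taken from~\cite{CLS11}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Laurent polynomial mirrors}

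The \emph{quantum period} of a smooth Fano variety $X$ is the generating series of genus zero Gromov--Witten invariants
$$
G_X(t)=1+\sum_{\beta}\big\langle \tau_{-K_X\cdot\beta-2}\,[\mathrm{pt}]\big\rangle_{0,1,\beta}\; t^{-K_X\cdot\beta},
$$
where $\beta$ runs over the curve classes with $-K_X\cdot\beta\ge 2$, see~\cite{CCGK16}. The \emph{fan polytope} of a toric variety is the convex hull of the primitive generators of its rays.

\begin{definition}[{see~\cite{Prz13}}]
\label{definition:LG}
A Laurent polynomial $f_X$ in $r=\dim X$ variables is a \emph{toric Landau--Ginzburg model} of $X$ if the following holds.
\begin{description}
\item[Period condition] The series $\sum_{k\ge0}[f_X^k]\,t^k/k!$ equals $G_X(t)$.
\item[Toric condition] The Newton polytope of $f_X$ is the fan polytope of a toric variety to which $X$ degenerates.
\item[Calabi--Yau condition] The torus $(\CC^*)^r$ is an open subset of a smooth variety $Z$ with trivial canonical class, and $f_X$ extends to a proper morphism $Z\to\Aff^1$.
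\end{description}
\end{definition}

\subsection{Givental models}

Let $Y$ be a projective toric variety of dimension $n$ with fan $\Sigma$ in $N_\RR$. Let $R\subset N$ be the set of primitive generators of the rays of $\Sigma$, and let $D_\rho$ be the boundary divisor of $\rho\in R$. For a decomposition into non-empty subsets
$$
R=E_0\sqcup E_1\sqcup\ldots\sqcup E_l,\qquad l<n,
$$
put $D_i=\sum_{\rho\in E_i}D_\rho$ and $E=E_1\cup\ldots\cup E_l$.

\begin{definition}
The decomposition is a \emph{Fano nef partition} if $D_1,\ldots,D_l$ are nef Cartier divisors and $D_0$ is an ample $\QQ$-Cartier divisor.
\end{definition}

From now on we fix a Fano nef partition. If $Y$ is smooth and $X$ is a smooth complete intersection of members of $|D_1|,\ldots,|D_l|$, then $-K_X\sim D_0|_X$, so $X$ is a Fano variety.

For $0\le i\le l$ let $\varphi_i\colon N_\RR\to\RR$ be the function that is linear on the cones of $\Sigma$, equals $1$ on $E_i$, and vanishes on $R\setminus E_i$. It is non-negative, and it is convex because $D_i$ is nef. The polytope of $D_i$ is
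$$
\Delta_i=\{w\in M_\RR\mid \langle w,\rho\rangle\ge-\varphi_i(\rho)\text{ for all }\rho\in R\};
$$
it contains the origin. Polytopes of nef divisors are additive. Thus for $m_0,\ldots,m_l\ge0$ one has
\begin{equation}
\label{eq:additive}
\sum_{i=0}^l m_i\Delta_i=\{w\in M_\RR\mid\langle w,\rho\rangle\ge-m_i\text{ for all $i$ and all }\rho\in E_i\}.
\end{equation}

On the torus $\TT=\Spec\CC[N]$ consider the functions
$$
F_i=\sum_{\rho\in E_i}x^\rho,\qquad 0\le i\le l.
$$
The \emph{Givental model} of the partition is the variety
$$
L=\{F_1=\ldots=F_l=1\}\subset\TT
$$
together with the superpotential $F_0|_L$. Here is our main result.

\begin{theorem}
\label{theorem:main}
For every Fano nef partition of a projective toric variety, the variety $L$ is isomorphic to a dense open subset of a torus $\TT'\cong(\CC^*)^{n-l}$, in such a way that $F_0|_L$ extends to a Laurent polynomial $f$ on $\TT'$.
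\end{theorem}

The polynomial $f$ is given by formula~\eqref{eq:f} below. It has the following properties.

\begin{theorem}
\label{theorem:LG}
Suppose that $Y$ is smooth, and let $X\subset Y$ be a smooth complete intersection of members of $|D_1|,\ldots,|D_l|$. Put $f_X=f-[f]$.
\begin{itemize}
\item[(i)] The polynomial $f_X$ satisfies the period condition.
\item[(ii)] It satisfies the toric condition, and the degeneration is a Gorenstein toric Fano variety.
\item[(iii)] It extends to a projective morphism $Z\to\Aff^1$, where $Z$ contains $\TT'$ as a dense open subset and has trivial canonical class. The singularities of $Z$ are Gorenstein terminal quotient singularities, and they occur in codimension at least four.
\item[(iv)] If the Cayley polytope of $\Delta_0,\ldots,\Delta_l$ has a regular unimodular triangulation, then $Z$ can be chosen smooth.
\end{itemize}
\end{theorem}

By a \emph{tower of projective bundles} we mean a variety obtained from a point by repeatedly taking projectivizations of direct sums of line bundles.

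\begin{corollary}
\label{corollary:towers}
Let $Y$ be a tower of projective bundles. Let $H_1,\ldots,H_l$ be non-zero nef divisor classes such that $-K_Y-H_1-\ldots-H_l$ is ample. Then every smooth positive-dimensional complete intersection of members of $|H_1|,\ldots,|H_l|$ has a toric Landau--Ginzburg model.
\end{corollary}

\section{Proof of the main theorem}
\label{section:main}

Here $Y$ is not assumed to be smooth.

\begin{lemma}
\label{lemma:cone}
Let $m_0>0$ and $m_1,\ldots,m_l\ge0$ be integers. Let $w\in M_\RR$ satisfy $\langle w,\rho\rangle\ge-m_i$ for all $i$ and all $\rho\in E_i$. Then all the vectors $\rho$ for which equality holds lie in one maximal cone of $\Sigma$. In particular, $E$ lies in a maximal cone of $\Sigma$.
\end{lemma}

\begin{proof}
The divisor $\sum m_iD_i$ is a sum of an ample divisor and a nef one, so it is ample. Hence the normal fan of its polytope~\eqref{eq:additive} is $\Sigma$, and each inequality in~\eqref{eq:additive} defines a facet. The point $w$ belongs to this polytope. Take a vertex of the smallest face containing $w$. Every facet through $w$ passes through this vertex, so the normal cone of the vertex is as required. For the last assertion take $w=0$, $m_0=1$, and $m_1=\ldots=m_l=0$.
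\end{proof}

Fix a maximal cone $\sigma\in\Sigma$ containing $E$. Let $1\le i\le l$. Since $D_i$ is Cartier, there is a vector $v_i\in M$ such that $\varphi_i=-\langle v_i,\cdot\rangle$ on $\sigma$. For $\rho\in E_0$ put $a_{i\rho}=\langle v_i,\rho\rangle$.

\begin{lemma}
\label{lemma:weights}
The vector $v_i$ takes the value $-1$ on $E_i$ and the value $0$ on $E\setminus E_i$. The integers $a_{i\rho}$ are non-negative.
\end{lemma}

\begin{proof}
The first assertion holds because $E\subset\sigma$. Since $D_i$ is nef, one has $v_i\in\Delta_i$, which gives the second one.
\end{proof}

In particular, $v_1,\ldots,v_l$ is an amenable collection in the sense of~\cite{DH16}. We view these vectors as one-parameter subgroups of $\TT$. They give an action of $(\CC^*)^l$ under which $(t_1,\ldots,t_l)$ multiplies $F_i$ by $t_i^{-1}$ for $i\ge1$. As in~\cite[\S3]{PSh15}, we identify $L$ with an open part of the space of orbits.

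\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put
$$
N'=\{u\in N\mid\langle v_1,u\rangle=\ldots=\langle v_l,u\rangle=0\},\qquad \TT'=\Spec\CC[N'].
$$
Choose $e_i\in E_i$ for $1\le i\le l$. By Lemma~\ref{lemma:weights} one has $\langle v_i,e_j\rangle=-\delta_{ij}$. Hence $N=N'\oplus\ZZ e_1\oplus\ldots\oplus\ZZ e_l$, and $\TT=\TT'\times(\CC^*)^l$ with coordinates $y_i=x^{-e_i}$ on the second factor.

The functions $P_i=\sum_{\rho\in E_i}x^{\rho-e_i}$ are non-zero elements of $\CC[N']$. For $\rho\in E_0$ the vector $\bar\rho=\rho+\sum_i a_{i\rho}e_i$ lies in $N'$. In these terms
\begin{equation}
\label{eq:coordinates}
F_i=\frac{P_i}{y_i}\quad(1\le i\le l),\qquad
F_0=\sum_{\rho\in E_0}x^{\bar\rho}\prod_{i=1}^l y_i^{a_{i\rho}}.
\end{equation}
Thus $L$ is given by the equations $y_i=P_i$, and it projects isomorphically onto the subset of $\TT'$ where $P_1\cdots P_l\neq0$. The superpotential becomes
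\begin{equation}
\label{eq:f}
f=\sum_{\rho\in E_0}x^{\bar\rho}\prod_{i=1}^l P_i^{a_{i\rho}}
=\sum_{\rho\in E_0}x^{\rho}\prod_{i=1}^l F_i^{a_{i\rho}}.
\end{equation}
All exponents $a_{i\rho}$ are non-negative, so $f\in\CC[N']$.
\end{proof}

\begin{remark}
\label{remark:recipe}
For smooth $Y$ the polynomial is computed as follows. Complete $E$ to the set of generators of a maximal cone $\sigma$, and use their monomials as coordinates on $\TT$. The divisors $D_\rho$ with $\rho\notin\sigma$ form a basis of the Picard group. The numbers $a_{i\rho}$ are the coordinates of $D_i$ in this basis, and $a_{i\rho}=0$ for $\rho\in E_0\cap\sigma$. Now write down the last expression in~\eqref{eq:f}, and replace one coordinate from each of $E_1,\ldots,E_l$ by $1$.
\end{remark}

\begin{remark}
It is not enough to assume that $D_0$ is nef. Let $Y=\PP^2\times\PP^1$ and $l=1$, and let $E_1$ consist of the three rays of $\PP^2$. Then $L$ is the product of $\CC^*$ and the curve $x_1+x_2+(x_1x_2)^{-1}=1$ of genus one.
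\end{remark}

\section{Periods}
\label{section:periods}

In the rest of the paper $Y$ is smooth, and $X$ is as in Theorem~\ref{theorem:LG}. Put
$$
\Lambda=\Big\{d\in\ZZ_{\ge0}^R\ \Big|\ \sum_{\rho\in R}d_\rho\rho=0\Big\},\qquad |d|_i=\sum_{\rho\in E_i}d_\rho.
$$
An element $d\in\Lambda$ is a curve class on $Y$ with $D_\rho\cdot d=d_\rho$. We use Givental's mirror theorem in the following form.

\begin{theorem}[{\cite{Gi98}, \cite[Corollary~D.5]{CCGK16}}]
\label{theorem:Givental}
One has
$$
G_X(t)=e^{-ct}\sum_{d\in\Lambda}\frac{\prod_{i=1}^l|d|_i!}{\prod_{\rho\in R}d_\rho!}\;t^{|d|_0},
$$
where $c$ is the number for which the right hand side has no linear term.
\end{theorem}

\begin{proposition}
\label{proposition:period}
The polynomial $f_X$ satisfies the period condition.
\end{proposition}

\begin{proof}
Raise the last expression in~\eqref{eq:f} to the power $k$, and expand first the outer sum and then the powers of $F_1,\ldots,F_l$. The resulting terms are indexed by the vectors $d\in\ZZ_{\ge0}^R$ such that $|d|_0=k$ and
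\begin{equation}
\label{eq:degrees}
|d|_i=\sum_{\rho\in E_0}a_{i\rho}d_\rho,\qquad 1\le i\le l.
\end{equation}
The term with index $d$ has exponent $\sum d_\rho\rho$ and coefficient $\prod_{i=0}^l|d|_i!/\prod_\rho d_\rho!$. It is constant exactly when $d\in\Lambda$. Moreover, every $d\in\Lambda$ satisfies~\eqref{eq:degrees}, as one sees by applying $v_i$ to the relation $\sum d_\rho\rho=0$. Therefore
$$
\sum_{k\ge0}[f^k]\frac{t^k}{k!}=\sum_{d\in\Lambda}\frac{\prod_{i=1}^l|d|_i!}{\prod_{\rho\in R}d_\rho!}\;t^{|d|_0}.
$$
In particular $c=[f]$. Replacing $f$ by $f-c$ multiplies the left hand side by $e^{-ct}$, and Theorem~\ref{theorem:Givental} applies.
\end{proof}

\section{Toric degeneration}
\label{section:degeneration}

Let $z_\rho$, $\rho\in R$, be the Cox coordinates of $Y$. As in~\cite{ILP13} and~\cite{DH16}, we degenerate the equations of $X$ to binomials. Put
$$
b_i=\prod_{\rho\in E_i}z_\rho-\prod_{\rho\in E_0}z_\rho^{a_{i\rho}},\qquad 1\le i\le l.
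$$
By Lemma~\ref{lemma:weights}, the second monomial divided by the first one is the character $v_i$ of the open torus of $Y$. So $b_i$ is a section of $\mathcal{O}_Y(D_i)$. Let $X_0\subset Y$ be the subscheme $b_1=\ldots=b_l=0$.

\begin{lemma}
\label{lemma:X0}
The scheme $X_0$ is a Gorenstein toric Fano variety of dimension $n-l$. Its fan polytope is
$$
Q=\{u\in N'_\RR\mid\varphi_0(u)\le1\}.
$$
\end{lemma}

\begin{proof}
Let $\widehat X_0\subset\Aff^R$ be given by the same equations. The projection $\widehat X_0\to\Aff^{E_0}$ is a base change of the product of the maps $\Aff^{E_i}\to\Aff^1$ that multiply all coordinates. Hence it is flat, and its generic fiber is isomorphic to a torus. It follows that $\widehat X_0$ is an irreducible complete intersection of codimension $l$.

The projection is smooth outside the locus where two coordinates from one set $E_i$, $i\ge1$, vanish. This locus misses the generic fiber and is nowhere dense in every fiber, so it has codimension at least two. By Serre's criterion $\widehat X_0$ is normal. An open subset of $\Aff^R$ is a principal torus bundle over $Y$, and $\widehat X_0$ contains the point $(1,\ldots,1)$. Thus $X_0$ is a normal irreducible complete intersection of dimension $n-l$. By adjunction it is Gorenstein, and $-K_{X_0}\sim D_0|_{X_0}$ is ample.

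The variety $X_0$ is the closure of the common kernel of the characters $v_i$, which is the subtorus with cocharacter lattice $N'$. So it is the toric variety whose fan is cut out by $\Sigma$ on $N'_\RR$. If $u$ is a primitive generator of a ray of this fan, then the corresponding divisor has coefficient $\varphi_0(u)$ in $D_0|_{X_0}$.

The function $\varphi_0$ vanishes only on the cone spanned by $E$. The linear function $v_1+\ldots+v_l$ is negative on the non-zero vectors of this cone and vanishes on $N'$. Hence the integer $\varphi_0(u)$ is positive for every $u\in N'\setminus\{0\}$. Consequently, the difference between $D_0|_{X_0}$ and the reduced toric boundary of $X_0$ is effective. Both divisors are anticanonical, so they are equal. We conclude that $\varphi_0$ equals $1$ on all primitive ray generators of $X_0$. Since it is convex and linear on the cones, their convex hull is $Q$.
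\end{proof}

\begin{proposition}
\label{proposition:toric}
The variety $X$ degenerates to $X_0$, and the Newton polytope of $f_X$ is $Q$.
\end{proposition}

\begin{proof}
Let $h_i\in H^0(Y,\mathcal{O}_Y(D_i))$ be the equations of $X$. The equations $(1-s)b_i+sh_i=0$ define a flat family over the set of those $s\in\Aff^1$ for which the fiber has codimension $l$. This set is open and contains $0$ and $1$.

An exponent of $f$ is a vector of $N'$ that is a sum of one element of $E_0$ and several elements of $E$. The function $\varphi_0$ is subadditive and vanishes on $E$, so this exponent lies in $Q$.

Conversely, let $u$ be a non-zero lattice point of $Q$, so that $\varphi_0(u)=1$. Since $\Sigma$ is smooth, we can write $u=\sum c_\rho\rho$, where the $c_\rho$ are non-negative integers and the sum is over the generators of one cone. The equality $\varphi_0(u)=1$ means that exactly one vector $\rho_0\in E_0$ occurs, with coefficient $1$. The equality $\langle v_i,u\rangle=0$ means that $\sum_{\rho\in E_i}c_\rho=a_{i\rho_0}$. Thus $x^u$ occurs in the summand of~\eqref{eq:f} with index $\rho_0$. All coefficients in~\eqref{eq:f} are positive, so $x^u$ occurs in $f$ and in $f_X$. This applies to all vertices of $Q$.
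\end{proof}

\section{Calabi--Yau compactification}
\label{section:compactification}

We first recall the dual nef partition of~\cite{Bor93}. For $0\le i\le l$ and $w\in M_\RR$ put
$$
\nabla_i=\conv(E_i\cup\{0\}),\qquad
\psi_i(w)=-\min_{u\in\nabla_i}\langle w,u\rangle,\qquad
\psi=\psi_0+\ldots+\psi_l.
$$
The functions $\psi_i$ are convex, non-negative, and integral on $M$. They are linear on the cones of the normal fan $\Theta_0$ of the polytope $\nabla_0+\ldots+\nabla_l$. One has
\begin{equation}
\label{eq:dual}
\{w\mid\psi(w)\le1\}=\conv(\Delta_0\cup\ldots\cup\Delta_l).
\end{equation}
Indeed, every $w$ lies in $\sum\psi_i(w)\Delta_i$ by~\eqref{eq:additive}, which gives one inclusion. The other one holds because on $\Delta_i$ we have $\psi_i\le1$ and $\psi_j=0$ for $j\ne i$. The right hand side of~\eqref{eq:dual} is a lattice polytope, so the rays of $\Theta_0$ are generated by lattice points with $\psi=1$.

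Consider the cone
$$
C=\{(w,m)\in M_\RR\times\RR_{\ge0}^{l+1}\mid\langle w,\rho\rangle+m_i\ge0\text{ for all $i$ and all }\rho\in E_i\}.
$$
Its section $\Pi=C\cap\{m_0+\ldots+m_l=1\}$ is the \emph{Cayley polytope} of $\Delta_0,\ldots,\Delta_l$.

\begin{lemma}
\label{lemma:Cayley}
The map $\iota(w)=(w,\psi_0(w),\ldots,\psi_l(w))$ identifies every cone of $\Theta_0$ with a face of $C$, and it preserves the lattices. The vectors $v_1,\ldots,v_l$ generate a smooth cone $\tau_0$ of $\Theta_0$, and they are its only lattice points with $\psi=1$.
\end{lemma}

\begin{proof}
Choose $u_i\in E_i\cup\{0\}$ for $0\le i\le l$. The conditions $\psi_i(w)=-\langle w,u_i\rangle$ define a cone of $\Theta_0$, and all maximal cones arise in this way. The conditions $m_i=-\langle w,u_i\rangle$ define a face of $C$. Since $m_i\ge\psi_i(w)\ge-\langle w,u_i\rangle$ on $C$, this face is the image of that cone under $\iota$. On the cone the map $\iota$ is linear and integral, and its inverse is the projection to $M_\RR$. This proves the first assertion.

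Now take the face of $C$ on which $m_0=0$ and the inequalities for all generators of $\sigma$ become equalities. By Lemma~\ref{lemma:weights} it consists of all points with $m_0=0$, $m_1,\ldots,m_l\ge0$, and $w=\sum m_iv_i$. It is contained in the face corresponding to $(u_0,\ldots,u_l)=(0,e_1,\ldots,e_l)$. Hence its projection $\tau_0$ is a cone of $\Theta_0$, and $\psi(\sum m_iv_i)=\sum m_i$ on it. Finally, the $v_i$ are a part of a basis of $M$, because $\langle v_i,e_j\rangle=-\delta_{ij}$.
\end{proof}

Let $\Theta$ be a projective simplicial refinement of $\Theta_0$ whose primitive ray generators are all the lattice points with $\psi=1$. One obtains such a fan by successive star subdivisions at these points. Let $V\supset\TT$ be its toric variety. This is a maximal projective crepant partial resolution in the sense of Batyrev~\cite[\S2.2]{Bat94}. It has Gorenstein terminal quotient singularities, and its singular locus has codimension at least four. By Lemma~\ref{lemma:Cayley} the cone $\tau_0$ belongs to $\Theta$.

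Let $B_i$ be the invariant Cartier divisor on $V$ whose coefficient at a ray generator $w$ is $\psi_i(w)$. Then $B_0+\ldots+B_l\sim-K_V$, and the sections of $\mathcal{O}_V(B_i)$ are the Laurent polynomials supported in $\nabla_i$. Denote by $\lambda$ the coordinate on $\Aff^1$, and put
$$
g_0=F_0-\lambda,\qquad g_i=F_i-1\quad(1\le i\le l).
$$
We regard $g_i$ as a section of the pull-back of $\mathcal{O}_V(B_i)$ to $V\times\Aff^1$, and define
$$
Z=\{g_0=\ldots=g_l=0\}\subset V\times\Aff^1.
$$

\begin{lemma}
\label{lemma:transversal}
Let $O\subset V$ be a torus orbit. The restrictions of $g_0,\ldots,g_l$ to $O\times\Aff^1$ have linearly independent differentials at each of their common zeros.
\end{lemma}

\begin{proof}
Let $w$ be a lattice point in the relative interior of the cone of $O$. Denote by $g_i^w$ the sum of those terms of $g_i$ whose exponents $u$ satisfy $\langle w,u\rangle=-\psi_i(w)$. It is a non-zero polynomial. The pull-back of $g_i|_{O\times\Aff^1}$ along the quotient map $\TT\to O$ equals $g_i^w$ up to a monomial factor. So it is enough to prove the assertion for the functions $g_0^w,\ldots,g_l^w$ on $\TT\times\Aff^1$.

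Suppose that $\psi_0(w)>0$. Apply Lemma~\ref{lemma:cone} with $m_i=\psi_i(w)$. It shows that the non-zero exponents of all the $g_i^w$ lie in one cone of $\Sigma$. Since $Y$ is smooth, the corresponding monomials are a part of a system of coordinates on $\TT$. In these coordinates the $g_i^w$ are affine-linear functions of pairwise disjoint sets of variables, and $\lambda$ does not occur. If one of them is constant, there are no common zeros. Otherwise their differentials are independent everywhere.

Suppose that $\psi_0(w)=0$. The same reasoning applies to $g_1^w,\ldots,g_l^w$, because $E\subset\sigma$. The remaining function $g_0^w$ contains the term $-\lambda$, while the others do not depend on $\lambda$.
\end{proof}

\begin{proposition}
\label{proposition:CY}
The scheme $Z$ is an irreducible variety with trivial canonical class. It has Gorenstein terminal quotient singularities, which occur in codimension at least four, and it is smooth if $V$ is smooth. It contains $\TT'$ as an open subset, and the projective morphism $\lambda\colon Z\to\Aff^1$ restricts to $f$ on $\TT'$.
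\end{proposition}

\begin{proof}
The affine chart of $V$ with closed orbit $O$ is a product $U\times O$, where $U$ is an affine toric variety with a fixed point. By Lemma~\ref{lemma:transversal} and the Jacobian criterion, near every point of $Z\cap(O\times\Aff^1)$ the scheme $Z$ has codimension $l+1$, and its projection to $U$ is a smooth morphism. This gives the assertions about singularities. It also shows that $Z\cap(\TT\times\Aff^1)$ is dense in $Z$. This intersection is isomorphic to $L$, which is irreducible by Theorem~\ref{theorem:main}. Adjunction gives
$$
K_Z\sim(K_V+B_0+\ldots+B_l)|_Z\sim0.
$$

The chart of the cone $\tau_0$ is $\TT'\times\Aff^l$, with coordinates $y_1,\ldots,y_l$ on the second factor. On this chart $\mathcal{O}_V(B_0)$ is generated by $1$, and $\mathcal{O}_V(B_i)$ is generated by $x^{e_i}=y_i^{-1}$ for $i\ge1$. By~\eqref{eq:coordinates} the equations of $Z$ there are
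$$
y_i=P_i\quad(1\le i\le l),\qquad
\lambda=\sum_{\rho\in E_0}x^{\bar\rho}\prod_{i=1}^l y_i^{a_{i\rho}}.
$$
So this open subset of $Z$ is isomorphic to the whole torus $\TT'$, and $\lambda=f$ on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:LG}]
Assertion~(i) is Proposition~\ref{proposition:period}. Assertion~(ii) follows from Lemma~\ref{lemma:X0} and Proposition~\ref{proposition:toric}. Assertion~(iii) follows from Proposition~\ref{proposition:CY} after a shift of $\lambda$ by $[f]$.

To prove~(iv), restrict a regular unimodular triangulation of $\Pi$ to the faces of $C$ described in Lemma~\ref{lemma:Cayley}. This gives a smooth refinement $\Theta$ of $\Theta_0$ whose ray generators are the lattice points with $\psi=1$. The convex function defining the triangulation shows that $V$ is projective over the projective toric variety of $\Theta_0$. It remains to apply Proposition~\ref{proposition:CY} to this fan.
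\end{proof}

\section{Towers of projective bundles}
\label{section:towers}

Let $Y$ be a tower of $s$ projective bundles. Its fan is described as follows, see~\cite[\S4]{Bat91}. There is a decomposition $R=R_1\sqcup\ldots\sqcup R_s$, in which $R_1$ corresponds to the fibers of the last bundle. The maximal cones are obtained by omitting one vector from each $R_k$. There are relations
\begin{equation}
\label{eq:primitive}
\sum_{\rho\in R_k}\rho=\sum_{\rho\in R_1\cup\ldots\cup R_{k-1}}c_{k\rho}\,\rho,\qquad c_{k\rho}\in\ZZ_{\ge0},
\end{equation}
where the vectors that occur on the right hand side lie in one cone. These relations form a basis $\gamma_1,\ldots,\gamma_s$ of the lattice $H_2(Y,\ZZ)$ of all relations. By convexity of support functions, $H\cdot\gamma_k\ge0$ for every nef class $H$. We put $c_{k\rho}=0$ for $\rho\in R_k\cup\ldots\cup R_s$.

Let $H_1,\ldots,H_l$ be as in Corollary~\ref{corollary:towers}, and put $H_0=-K_Y-H_1-\ldots-H_l$. The next lemma also follows from the results of~\cite{CLL26} on multiplication of sections of nef line bundles. We give a direct proof.

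\begin{lemma}
\label{lemma:partition}
There is a Fano nef partition of $Y$ with $D_i\sim H_i$ for all $i$.
\end{lemma}

\begin{proof}
We distribute the sets $R_1,\ldots,R_s$ among $E_0,\ldots,E_l$ one after another. Suppose that this is done for $R_1,\ldots,R_{k-1}$. Then the numbers
$$
n_{ik}=H_i\cdot\gamma_k+\sum_{\rho\in E_i}c_{k\rho}
$$
are already defined. They are non-negative integers, and
$$
\sum_{i=0}^l n_{ik}=-K_Y\cdot\gamma_k+\sum_\rho c_{k\rho}=|R_k|.
$$
So we can place exactly $n_{ik}$ elements of $R_k$ in $E_i$. At the end we have $D_i\cdot\gamma_k=H_i\cdot\gamma_k$ for all $k$, and hence $D_i\sim H_i$. The sets $E_i$ are non-empty because $H_i\ne0$.
\end{proof}

We also need the following known fact, see~\cite{DHZ01} and~\cite[\S2.2]{HPPS21}. Let $S$ be a lattice polytope with a regular unimodular triangulation, and let $h$ be an integral affine function that is non-negative on $S$. Then the \emph{chimney}
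$$
\{(p,t)\in S\times\RR\mid 0\le t\le h(p)\}
$$
has a regular unimodular triangulation as well.

\begin{lemma}
\label{lemma:triangulation}
For every Fano nef partition of $Y$ the Cayley polytope $\Pi$ has a regular unimodular triangulation.
\end{lemma}

\begin{proof}
For $\rho\in E_i$ put $t_\rho=\langle w,\rho\rangle+m_i$. The relations~\eqref{eq:primitive} generate all relations among the elements of $R$, and $R$ generates $N$. Therefore the functions $m_i$ and $t_\rho$ identify $M\times\ZZ^{l+1}$ with the lattice of integer solutions of the system
$$
\sum_{\rho\in R_k}t_\rho=h_k,\qquad
h_k=\sum_{i=0}^l(D_i\cdot\gamma_k)\,m_i+\sum_\rho c_{k\rho}t_\rho,\qquad 1\le k\le s.
$$
The polytope $\Pi$ consists of the non-negative solutions with $\sum m_i=1$. The form $h_k$ has non-negative integer coefficients, and it involves only the $m_i$ and the variables from $R_1,\ldots,R_{k-1}$.

Start with the unimodular simplex in the variables $m_i$. For $k=1,\ldots,s$ adjoin, one at a time, all but one of the variables $t_\rho$ with $\rho\in R_k$. Each new variable ranges between $0$ and the difference of $h_k$ and the sum of the variables from $R_k$ adjoined before it. This difference is non-negative on the polytope constructed so far. The last variable from $R_k$ is determined by the others and is non-negative. Hence $\Pi$ is obtained from a unimodular simplex by a sequence of chimneys.
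\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:towers}]
Combine Lemmas~\ref{lemma:partition} and~\ref{lemma:triangulation} with Theorem~\ref{theorem:LG}.
\end{proof}

For an arbitrary smooth $Y$, a partition with $D_i\sim H_i$ exists if and only if the product of all Cox coordinates lies in the image of the multiplication map
$$
\bigotimes_{i=0}^l H^0(Y,\mathcal{O}_Y(H_i))\longrightarrow H^0(Y,\mathcal{O}_Y(-K_Y)).
$$
Surjectivity of such maps is the subject of a question of Oda~\cite{Oda08}. Without a partition the Givental model is not defined, and our results do not apply.

\begin{problem}
Let $H_1,\ldots,H_l$ be nef classes on a smooth projective toric variety $Y$ such that $-K_Y-H_1-\ldots-H_l$ is ample. Determine whether the corresponding complete intersection has a Laurent polynomial satisfying the period condition, without assuming that a nef partition exists.
\end{problem}

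\begin{example}
Let $Y$ be the blow up of $\PP^5$ at a point. Its rays are generated by a basis $\rho_1,\ldots,\rho_5$ of $N$ and by the vectors $\rho_0=-\rho_1-\ldots-\rho_5$ and $\rho_6=-\rho_0$. Put $l=1$ and $E_1=\{\rho_0,\rho_1,\rho_2\}$. Then $D_0\sim D_1$ is ample, and $X$ is the blow up of a one-nodal cubic fourfold at its node.

Let $\sigma$ be spanned by $\rho_0,\ldots,\rho_4$. We find $a_{1\rho_5}=3$ and $a_{1\rho_6}=1$. With $x_j=x^{\rho_j}$ and $x_0=1$, Remark~\ref{remark:recipe} gives $f=1+f_X$, where
$$
f_X=x_1+x_2+x_3+x_4+\frac{(1+x_1+x_2)^3}{x_1x_2x_3x_4}.
$$
A direct expansion yields $\sum[f_X^k]t^k=1+36t^3+144t^4+\ldots$. This agrees with the series
$$
G_X(t)=e^{-t}\sum_{a,b\ge0}\frac{(3a+b)!}{(a!)^5\,b!\,(a+b)!}\,t^{3a+b}=1+6t^3+6t^4+\ldots
$$
provided by Theorem~\ref{theorem:Givental}.
\end{example}

\begin{example}
Let $X\subset\PP^2\times\PP^5$ be a smooth complete intersection of divisors of bidegrees $(1,1)$ and $(1,2)$. It is a Fano fivefold. Take one ray of each factor for $E_1$, and take one ray of $\PP^2$ and two rays of $\PP^5$ for $E_2$. Replacing the two coordinates that come from $\PP^2$ by $1$, we obtain
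$$
f_X=x_4+x_5+(1+x_1)(1+x_2+x_3)+\frac{(1+x_1)(1+x_2+x_3)^2}{x_1x_2x_3x_4x_5}-1.
$$
By Theorem~\ref{theorem:LG} and Lemma~\ref{lemma:triangulation}, this is a toric Landau--Ginzburg model of $X$.
\end{example}

\end{document}
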